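\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\ph}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pe}{\operatorname{Per}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}

\title{The Minkowski inequality up to a logarithmic factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By Minkowski's inequality, a closed convex hypersurface in $\R^{n+1}$ whose mean curvature has average $n$ has at least the area of the unit sphere. Is the same true for mean-convex hypersurfaces? Is it true for all closed hypersurfaces, if one averages $|H|$? For $n\geq 3$ both questions are open, and the sharp Michael--Simon inequality gives the expected bound only up to a factor of order $\sqrt n$. We prove it up to a factor $C\log n$, with $C$ universal, for every closed embedded hypersurface. We do not obtain the optimal constant.
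\end{abstract}

\maketitle

\section{Introduction}
The area of a closed convex hypersurface $\Sigma\subset\R^{n+1}$ is controlled by its total mean curvature: if $H$ denotes the sum of the principal curvatures, Minkowski's inequality reads
\begin{equation}\label{e.mink}
|\Sp^n|\,\cH^n(\Sigma)^{n-1}\leq\Big(\frac1n\int_\Sigma |H|\Big)^n .
\end{equation}
By scaling, this says that $\cH^n(\Sigma)\geq|\Sp^n|$ whenever the \textit{average} of $|H|$ is at most $n$. Under the pointwise bound $|H|\leq n$ the same conclusion holds with no convexity assumption, by a theorem of Almgren \cite{Alm}.

Convexity is not necessary for \eqref{e.mink} either. The inequality was proved by Guan and Li \cite{GL} for star-shaped mean-convex domains, and by Huisken for outward minimizing ones (see \cite[Theorem~6]{GL}), using the weak inverse mean curvature flow of \cite{HI}. For a general domain, Agostiniani, Fogagnolo and Mazzieri \cite{AFM} proved \eqref{e.mink} with $\cH^n(\Sigma)$ replaced by the perimeter of the minimizing hull, which can however be arbitrarily smaller.

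Whether \eqref{e.mink} holds for all mean-convex domains is a question going back to Trudinger \cite{Tr} (see also \cite{GL} and \cite[Conjecture~9]{CEK}); the version with no sign condition on $H$ was raised for surfaces in \cite{DHMT}. For $n=2$ both have recently been answered in the affirmative by Li and Li \cite{LL}, Fogagnolo and Mazzieri \cite{FM}, and Luo and Wei \cite{LW}. For $n\geq3$ both are open, see \cite[\S~1]{FM}. They lead one to study
\begin{equation}\label{e.theta}
\Theta_n:=\sup_\Omega\ |\Sp^n|\,\cH^n(\de\Omega)^{n-1}\Big(\frac1n\int_{\de\Omega}|H|\Big)^{-n},
\end{equation}
where $\Omega$ ranges over the bounded open subsets of $\R^{n+1}$ with smooth boundary. Let us make two observations.
\begin{enumerate}
\item Balls give $\Theta_n\geq1$, and the conjecture is that $\Theta_n=1$.
\item Brendle's sharp form \cite{Br} of the Michael--Simon inequality \cite{MS} gives
\[
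\Theta_n\leq \frac{|\Sp^n|}{\omega_n}\sim\sqrt{2\pi n},
\]
where $\omega_n$ is the volume of the unit ball of $\R^n$. As far as we know, no better bound was available for $n\geq3$, even among mean-convex domains. Brendle's constant is attained by a flat disk, so that any improvement has to use that $\de\Omega$ has no boundary.
\end{enumerate}

Our main result replaces $\sqrt n$ by $\log n$.

\begin{theorem}\label{t.main}
There exists a universal constant $C$ such that $\Theta_n\leq C\log n$ for all $n\geq3$. That is, every bounded open set $\Omega\subset\R^{n+1}$ with smooth boundary satisfies
\[
|\Sp^n|\,\cH^n(\de\Omega)^{n-1}\leq C\log n\,\Big(\frac1n\int_{\de\Omega}|H|\Big)^n .
\]
\end{theorem}

No assumption is made on the sign of $H$ or on the topology of $\Omega$. In particular, write the inequality in the customary form $\int_{\de\Omega}|H|\geq c_n\,n\,|\Sp^n|^{1/n}\cH^n(\de\Omega)^{(n-1)/n}$. Then the best constant satisfies
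\[
1-\frac{\log\log n+C}{n}\leq c_n\leq1,
\]
to be compared with the lower bound $1-\frac{\log n+C}{2n}$ given by \cite{Br}.

\subsection{Heuristics of the proof}
The proofs for $n=2$ in \cite{FM,LW} replace $\Omega$ by a hull whose boundary is minimal away from $\de\Omega$. They control the area lost in this operation by testing the first variations of the two boundaries with the dilation field. The error is proportional to the circumradius of $\Omega$, which for connected surfaces is bounded by the total mean curvature \cite{To}. For $n\geq3$ there is no such bound.

We replace the dilation by a vector field adapted to $\Sigma=\de\Omega$. Normalize the average of $|H|$ to be $n$, and suppose that $A:=\cH^n(\Sigma)$ is smaller than $|\Sp^n|$. We construct a field $X$ with $|X|\leq1$ whose divergence along \textit{every} hyperplane, at \textit{every} point, is at most $n+C$, and whose tangential divergence on $\Sigma$ is on average at least $n-C\log n$. To do so, we show that a Gaussian regularization of the area measure of $\Sigma$ has nearly the entropy of a ball, transport it onto the unit ball, and average the transport map over the same Gaussian.

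With such fields one can prove that a suitable hull $E\supset\bar\Omega$ has almost the same ratio between perimeter and volume as the unit ball:
\begin{equation}\label{e.heur}
\Pe(E)-(n+1)|E|\leq C\,\frac{\log n}{n}\,A .
\end{equation}
On the other hand, for any set of small volume which contains $\Sigma$ in its interior, the left hand side of \eqref{e.heur} is at least $\omega_{n+1}/2$. Indeed, a convex potential transporting $\Sigma$ to the unit ball has a crease along $\Sigma$, and the crease contributes to its Laplacian. Since $|\Sp^n|=(n+1)\,\omega_{n+1}$, the two estimates give Theorem~\ref{t.main}.

\subsection{Overview}
In \S~\ref{s.nbhd} we fix the notation and prove the lower bound just described. In \S~\ref{s.dil} we construct the vector fields which replace the dilations. In \S~\ref{s.hull} we introduce a two-parameter family of obstacle problems and differentiate their minimum value with respect to the obstacle; this is where we use that $\Sigma$ bounds a smooth set. Theorem~\ref{t.main} is proved in \S~\ref{s.proof}. Some standard regularity facts are collected in Appendix~\ref{a.reg}.

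\subsection{The optimal constant}
Theorem~\ref{t.main} falls short of the conjecture $\Theta_n=1$, which remains open for every $n\geq3$. Moreover, we make no attempt to optimize $C$, and the theorem improves on \cite{Br} only for large $n$. The logarithm enters the argument only through Proposition~\ref{p.dil}.

\section{Closed hypersurfaces and their neighborhoods}\label{s.nbhd}
Throughout the paper $n\geq3$, and we set
\[
N:=n+1,\qquad L:=\log n .
\]
We denote by $B$ the open unit ball of $\R^N$, and by $|E|$ and $\Pe(E)$ the Lebesgue measure and the perimeter of a set. The exterior unit normal is $\nu$, and $H=\dv\nu$. For a matrix, $|\cdot|$ is the Hilbert--Schmidt norm and $\|\cdot\|$ the operator norm. If $\pi\subseteq\R^N$ is a linear subspace, $\dv_\pi X$ is the trace of $DX$ on $\pi$; the tangential divergence along a hypersurface $\Gamma$ is $\dv_\Gamma X$. Integrals over hypersurfaces are taken with respect to $\cH^n$. Note that $|\Sp^n|=N\omega_N\leq n^2\omega_n$.

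\subsection{Regular sets}
The hulls we use may be singular when $N\geq8$. They belong to the following class.

\begin{definition}\label{d.reg}
A nonempty bounded open set $E\subset\R^N$ is \textit{regular} if:
\begin{itemize}
\item[(a)] outside a closed set $S$ with $\cH^{n-1}(S)=0$, it has $C^{1,1}$ boundary with bounded mean curvature;
\item[(b)] $r^{-n}\cH^n(\de E\cap B_r(x))$ is bounded above and below by positive constants, for $x\in\de E$ and $0<r<1$.
\end{itemize}
\end{definition}

None of our estimates depends on the constants implicit in this definition. For a regular set $E$, a Lipschitz field $X$ and a Lipschitz function $\ph\geq0$, one has the first variation formula and Brendle's inequality \cite[Corollary~2]{Br}:
\begin{gather}
\int_{\de E}\dv_{\de E}X=\int_{\de E}H\,X\cdot\nu,\label{e.fv}\\
\int_{\de E}\big(|\nabla^{\de E}\ph|+\ph\,|H|\big)\geq n\,\omega_n^{1/n}\Big(\int_{\de E}\ph^{\frac n{n-1}}\Big)^{\frac{n-1}n}.\label{e.brendle}
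\end{gather}
The reduction to the smooth case is recalled in Appendix~\ref{a.reg}.

\subsection{Perimeter of a neighborhood}
The proof of the next proposition combines the transport proof of the isoperimetric inequality (see \cite{Vi}) with the transport between a hypersurface and a solid ball used by Brendle and Eichmair \cite{BE}.

\begin{proposition}\label{p.lower}
Let $\Sigma$ be the boundary of a smooth bounded open set, with $\int_\Sigma|H|\leq n\,\cH^n(\Sigma)$. If $U\supset\Sigma$ is a bounded open set with $|U|<\omega_N$, then
\[
\Pe(U)-N|U|\geq\omega_N-|U| .
\]
\end{proposition}

\begin{proof}
Set $A:=\cH^n(\Sigma)$ and $\beta:=(\omega_N-|U|)/A$. The measure
\[
m(F):=|F\cap U|+\beta\,\cH^n(F\cap\Sigma)
\]
has mass $\omega_N$. By Brenier's theorem, there is a convex function on $B$ whose gradient pushes the Lebesgue measure forward to $m$. Its Legendre transform $\psi:\R^N\to\R$ is convex and $1$-Lipschitz, and its subdifferential satisfies $|\de\psi(F)|=m(F)$ for every Borel set $F$. In particular, the pointwise Hessian has $\det D^2\psi=1$ a.e.~in $U$ (see \cite[Chapters~2 and~4]{Vi}).

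The distributional Laplacian $\Delta\psi$ is a nonnegative measure. By the arithmetic-geometric mean inequality, its absolutely continuous part has density at least $N$ in $U$. The mollifications $\psi_\eps$ of $\psi$ satisfy $\int_U\Delta\psi_\eps\leq\Pe(U)$. Since $U$ is open, we deduce that
\begin{equation}\label{e.lap}
N|U|+\Delta\psi(\Sigma)\leq\Delta\psi(U)\leq\Pe(U).
\end{equation}
It remains to show that $\Delta\psi(\Sigma)\geq\beta A$.

The function $u:=\psi|_\Sigma$ is semiconvex. By Alexandrov's theorem, there is a Borel set $\Sigma'\subset\Sigma$ of full measure at whose points $\nabla^\Sigma u$ exists and is differentiable relative to its domain. Hence $\Sigma'$ is a countable union of Borel sets on which $\nabla^\Sigma u$ is Lipschitz. Moreover, the singular part of the distributional Laplacian of $u$ is nonnegative, so that the pointwise Laplacian satisfies $\int_\Sigma\Delta_\Sigma u\leq0$.

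For $x\in\Sigma'$ we have
\[
\de\psi(x)=\big\{\nabla^\Sigma u(x)+y\,\nu(x):y\in I(x)\big\},
\]
where $I(x)\subset[-1,1]$ is a compact interval, of length $\ell(x)$. The Jacobian of the map $(x,y)\mapsto\nabla^\Sigma u(x)+y\,\nu(x)$ is $\det Q$, with $Q:=D^2_\Sigma u+y\,D\nu$. If $y\in I(x)$ and $\xi$ is the corresponding element of $\de\psi(x)$, then $z\mapsto u(z)-\xi\cdot z$ has a minimum at $x$, with Hessian $Q$. Therefore $Q\geq0$ and
\[
\det Q\leq e^{\operatorname{tr}Q-n}\leq e^{\Delta_\Sigma u+|H|-n}.
\]
The area formula gives, for every Borel set $F\subset\Sigma'$,
\[
\beta\,\cH^n(F)=|\de\psi(F)|\leq\int_F\ell\,e^{\Delta_\Sigma u+|H|-n}.
\]
Thus $\ell\geq\beta\,e^{n-\Delta_\Sigma u-|H|}$ a.e.~on $\Sigma$. The exponent has nonnegative average, and Jensen's inequality yields $\int_\Sigma\ell\geq\beta A$.

Finally, let $T_\delta$ be the closed $\delta$-neighborhood of $\Sigma$. Bounding $\Delta\psi_\eps$ from below by the second derivative along the normal segments, and using convexity, we get
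\[
\int_{T_\delta}\Delta\psi_\eps\geq(1-O(\delta))\int_\Sigma\frac{\psi_\eps(x+\delta\nu)+\psi_\eps(x-\delta\nu)-2\psi_\eps(x)}{\delta}.
\]
The corresponding quotient for $\psi$ is at least $\ell(x)$. Letting first $\eps\to0$ and then $\delta\to0$, we find $\Delta\psi(\Sigma)\geq\int_\Sigma\ell\geq\beta A$, and \eqref{e.lap} concludes the proof.
\end{proof}

\section{Approximate dilations}\label{s.dil}
In this section $\Gamma$ is the boundary of a regular set, or the sum of two such boundaries. In the second case, integrals over $\Gamma$ are the sums of the integrals over the two boundaries, and the same convention applies to the area $A$ of $\Gamma$.

\begin{proposition}\label{p.dil}
Let $k\geq1$ and assume that
\begin{equation}\label{e.hyp}
\int_\Gamma|H|\leq nA,\qquad A\leq n^k\omega_n .
\end{equation}
Then there exists a smooth field $X:\R^N\to\R^N$, with bounded derivative, such that:
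\begin{itemize}
\item[(i)] $|X|\leq1$;
\item[(ii)] $\dv X\leq n+35$ and $\dv_\pi X\leq n+35$ in $\R^N$, for every hyperplane $\pi$;
\item[(iii)] $\int_\Gamma\dv_\Gamma X\geq(n-CL)A$, where $C$ depends only on $k$.
\end{itemize}
\end{proposition}

In the rest of the section we assume \eqref{e.hyp}, and $C$ denotes constants depending only on $k$. We let $\mu$ be the area measure of $\Gamma$ divided by $A$. Integrals of tangential quantities with respect to $\mu$ are computed separately on each boundary.

We first record a weighted form of the hypothesis.

\begin{lemma}\label{l.weighted}
Every bounded smooth field $V$ satisfies
\begin{equation}\label{e.weighted}
\int\dv V\,\dd\mu\leq n\int|V|\,\dd\mu+2\int\|DV\|\,\dd\mu+kL\sup|V| .
\end{equation}
\end{lemma}

\begin{proof}
We have $n(\omega_n/A)^{1/n}\geq n-kL$. Hence \eqref{e.brendle} and H\"older's inequality, applied to each boundary, give
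\[
\int\big(|\nabla^\Gamma\ph|+\ph|H|\big)\,\dd\mu\geq(n-kL)\int\ph\,\dd\mu
\]
for Lipschitz $\ph\geq0$. Take $\ph=\sup|V|-|V|$ and recall that $\int|H|\,\dd\mu\leq n$. This gives
\[
\int|V|\,|H|\,\dd\mu\leq n\int|V|\,\dd\mu+\int\|DV\|\,\dd\mu+kL\sup|V| .
\]
We conclude by \eqref{e.fv} and $\dv V\leq\dv_\Gamma V+\|DV\|$.
\end{proof}

\subsection{Gaussian regularization}
Let $Z$ be a standard Gaussian vector in $\R^N$ and let $\rho_s$ be the density of $sZ$. If $Y$ is a bounded Borel field and $V=\rho_s*Y$, then
\[
V(x)=\Ex\,Y(x+sZ),\qquad s\,\de_jV(x)=\Ex\,[Z_j\,Y(x+sZ)] .
\]
Since $1,Z_1,\dots,Z_N$ are orthonormal, Bessel's inequality gives
\begin{equation}\label{e.bessel}
|V|^2+s^2|DV|^2\leq\rho_s*|Y|^2 .
\end{equation}

For a probability measure $\eta$ with compact support we set $\eta_s:=\eta*\rho_s$. Its entropy and Fisher information are
\[
h(\eta_s):=-\int\eta_s\log\eta_s,\qquad I(\eta_s):=\int|\nabla\log\eta_s|^2\,\eta_s .
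\]
We use the following classical properties (see \cite{CT}).
\begin{enumerate}
\item \textit{De Bruijn's identity}: $\frac{\dd}{\dd s}h(\eta_s)=s\,I(\eta_s)$.
\item \textit{Entropy power inequality}: for $0<s<s'$,
\[
e^{2h(\eta_{s'})/N}\geq e^{2h(\eta_s)/N}+2\pi e\,(s'^2-s^2).
\]
In particular, $h(\eta_s)\geq\frac N2\log(2\pi e s^2)$.
\item \textit{Mixtures}: for $0\leq p\leq1$,
\[
0\leq h\big(p\,\eta_s+(1-p)\,\eta'_s\big)-p\,h(\eta_s)-(1-p)\,h(\eta'_s)\leq\log2 .
\]
\end{enumerate}

Bounds for the Fisher information of a regularized varifold in terms of its first variation were used by De Philippis, Gennaioli, Pigati and Rindler \cite{DGPR} in their work on the anisotropic Michael--Simon inequality. Here we need to keep track of the dimension, and we rely on the following estimate.

\begin{lemma}\label{l.fisher}
For every $\eta$ as above and all $s,R>0$, there is a smooth field $V$ with $|V|\leq R/s$ such that
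\begin{equation}\label{e.fisher}
I(\eta_s)\leq\int\big(2\dv V-|V|^2-s^2|DV|^2\big)\,\dd\eta+s^{-2}\,\Ex\big[|Z|^2\mathbf 1_{|Z|>R}\big].
\end{equation}
\end{lemma}

\begin{proof}
Let $x$ be a random point with law $\eta$, independent of $Z$. Then
\[
Y_0(y):=-\nabla\log\eta_s(y)=s^{-1}\,\Ex[Z\mid x+sZ=y].
\]
Define $Y$ by the same conditional expectation, with $Z\mathbf 1_{|Z|\leq R}$ in place of $Z$, and let $V:=\rho_s*Y$. We have
\[
I(\eta_s)=\int\big(2\,Y\cdot Y_0-|Y|^2\big)\,\eta_s+\int|Y-Y_0|^2\,\eta_s .
\]
By Jensen's inequality, the last integral is bounded by the last term of \eqref{e.fisher}. Moreover,
\[
\int Y\cdot Y_0\,\eta_s=s^{-1}\,\Ex[Z\cdot Y(x+sZ)]=\int\dv V\,\dd\eta,
\]
while $\int|Y|^2\eta_s=\int\rho_s*|Y|^2\,\dd\eta$ is bounded from below by \eqref{e.bessel}.
\end{proof}

\subsection{Entropy estimates}
We compare entropies with those of a Gaussian of covariance $N^{-1}\Id$. Set
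\[
G(s):=\frac N2\log\big(2\pi e\,(N^{-1}+s^2)\big),\qquad\cE(\eta,s):=h(\eta_s)-G(s),
\]
and fix the two scales $s_0:=n^{-10}$ and $s_1:=N^{-1/2}$. By Stirling's formula and \eqref{e.hyp},
\begin{equation}\label{e.stirling}
\log A\leq G(0)+CL,\qquad G(s_1)\leq\log\big(2^{N/2}\omega_N\big)+CL .
\end{equation}
We call \textit{weight} a function $\chi:\R^N\to[0,1]$ with Lipschitz constant at most $n^3$ and such that $p:=\int\chi\,\dd\mu\geq1/n$. To it we associate the probability measure $\mu^\chi:=\chi\mu/p$.

\begin{lemma}\label{l.fine}
For every weight $\chi$, it holds $\cE(\mu^\chi,s_0)\leq CL$.
\end{lemma}

\begin{proof}
Write $\eta:=\mu^\chi$, and let $d$ be the distance from the support of $\mu$. By Definition~\ref{d.reg} and \cite[Theorem~2.104]{AFP}, the Minkowski content of this compact set equals its $\cH^n$ measure, which is at most $A$. Therefore
\[
\int_{\R^N}e^{-d^2/2s^2}\leq\big(\sqrt{2\pi}\,A+o(1)\big)\,s\qquad\text{as }s\to0 .
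\]
Since relative entropy is nonnegative,
\[
h(\eta_s)\leq\log\int_{\R^N}e^{-d^2/2s^2}+\int\Ex\,\frac{d(x+sZ)^2}{2s^2}\,\dd\eta(x).
\]
For $\eta$-a.e.~$x$ we have $d(x+sZ)\leq s|Z|$ and $\limsup_{s\to0}d(x+sZ)/s\leq|Z\cdot\nu(x)|$. Hence, by Fatou's lemma,
\begin{equation}\label{e.start}
\limsup_{s\to0}\big(h(\eta_s)-\log s\big)\leq\log A+\tfrac12\log(2\pi e).
\end{equation}

Next, \eqref{e.fv} applied to $\chi V$ shows that every bounded smooth field $V$ satisfies
\[
\int\dv_\Gamma V\,\dd\eta\leq p^{-1}(n+n^3)\sup|V|\leq2n^4\sup|V| .
\]
We use Lemma~\ref{l.fisher} with $R=s^{-1/2}$. Since
\[
2\dv V-s^2|DV|^2\leq2\dv_\Gamma V+s^{-2},\qquad\Ex\big[|Z|^2\mathbf 1_{|Z|>R}\big]\leq3N^2R^{-2},
\]
we get $I(\eta_s)\leq s^{-2}+4n^4s^{-3/2}+3N^2s^{-1}$. Thus
\[
\frac{\dd}{\dd s}\big(h(\eta_s)-\log s\big)\leq4n^4s^{-1/2}+3N^2 .
\]
The integral of the right hand side over $(0,s_0)$ is bounded by a universal constant. The lemma follows from \eqref{e.start} and \eqref{e.stirling}.
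\end{proof}

\begin{lemma}\label{l.coarse}
For every $s\in[s_0,1]$, it holds $|\cE(\mu,s)|\leq CL$.
\end{lemma}

\begin{proof}
Let $V$ be given by Lemma~\ref{l.fisher} for $\eta=\mu$ and $R=2\sqrt N$. If $|Z|>R$, then $|Z|^2\leq\frac4{9N}(|Z|^2-N)^2$. Since $|Z|^2$ has variance $2N$, the last term in \eqref{e.fisher} is at most $s^{-2}$. Define $a\in\R$ and $b,q\geq0$ by
\[
a:=\frac1N\int\dv V\,\dd\mu,\qquad b^2:=\int|V|^2\,\dd\mu,\qquad q^2:=\int|DV-a\,\Id|^2\,\dd\mu .
\]
Then \eqref{e.fisher} gives
\begin{equation}\label{e.abq}
I(\mu_s)\leq2Na-b^2-s^2Na^2-s^2q^2+s^{-2}.
\end{equation}
We claim that
\begin{equation}\label{e.constraint}
Na\leq(N+2)\,b+4q+4kL\sqrt N/s .
\end{equation}
This is trivial if $a\leq0$. Otherwise, \eqref{e.weighted} gives $(N-2)a\leq nb+2q+2kL\sqrt N/s$, and it suffices to multiply by $N/(N-2)$, recalling that $N\geq4$.

Let $\tau:=(1+Ns^2)^{-1}$. In \eqref{e.abq} we write $2Na=2(1-\tau)Na+2\tau Na$, estimate the second term by \eqref{e.constraint}, and maximize separately in $a$, $b$ and $q$. This yields
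\[
I(\mu_s)\leq\frac{N(1-\tau)^2}{s^2}+(N+2)^2\tau^2+\frac{17}{s^2}+\frac{8kL\sqrt N\,\tau}{s}.
\]
Now $N(1-\tau)^2s^{-2}+N^2\tau^2=N^2\tau=G'(s)/s$, and $(4N+4)\tau^2\leq8s^{-2}$. Hence
\[
\frac{\dd}{\dd s}\cE(\mu,s)\leq\frac{25}s+\frac{8kL\sqrt N}{1+Ns^2}.
\]
The right hand side is positive and its integral over $[s_0,1]$ is at most $CL$. Therefore
\[
\cE(\mu,1)-CL\leq\cE(\mu,s)\leq\cE(\mu,s_0)+CL .
\]
We conclude because $\cE(\mu,1)\geq-\frac12$ by property (2), and $\cE(\mu,s_0)\leq CL$ by Lemma~\ref{l.fine} with $\chi=1$.
\end{proof}

The measures $\mu^\chi$ do not satisfy the sharp bound on the first variation used in the last proof. Nevertheless, the upper bound on the entropy passes to them.

\begin{lemma}\label{l.piece}
If $\chi\leq\frac12$ is a weight and $p=\int\chi\,\dd\mu$, then $p\,\cE(\mu^\chi,s_1)\leq CL$.
\end{lemma}

\begin{proof}
Write $\mu=p\,\mu^\chi+(1-p)\,\eta$, with $\eta$ a probability measure. By property (3) and Lemmas~\ref{l.fine} and~\ref{l.coarse},
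\[
(1-p)\,\cE(\eta,s_0)\geq\cE(\mu,s_0)-p\,\cE(\mu^\chi,s_0)-\log2\geq-CL .
\]
Set $\theta:=(N^{-1}+s_0^2)/(N^{-1}+s_1^2)\in(0,1)$. Property (2) and the convexity of the exponential give
\[
e^{2\cE(\eta,s_1)/N}\geq\theta\,e^{2\cE(\eta,s_0)/N}+1-\theta\geq e^{2\theta\,\cE(\eta,s_0)/N}.
\]
Hence $(1-p)\,\cE(\eta,s_1)\geq-CL$ as well. Using again (3) and Lemma~\ref{l.coarse},
\[
p\,\cE(\mu^\chi,s_1)\leq\cE(\mu,s_1)-(1-p)\,\cE(\eta,s_1)\leq CL .\qedhere
\]
\end{proof}

\subsection{Construction of the field}

\begin{proof}[Proof of Proposition~\ref{p.dil}]
Let $f:=\mu_{s_1}$ and let $Y$ be the Brenier map from $f$ to the uniform probability measure on $B$. Thus $Y$ is the gradient of a convex function, $|Y|\leq1$, and $\det DY=\omega_Nf$ a.e. In the sense of distributions we then have
\begin{equation}\label{e.divY}
\sqrt2\,\dv Y\geq N\big(2^{N/2}\omega_Nf\big)^{1/N}\geq N+\log\big(2^{N/2}\omega_Nf\big).
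\end{equation}
Define $V:=\sqrt2\,\rho_{s_1}*Y$ and the functions
\[
g:=\dv V,\qquad t:=|V|^2-1,\qquad q:=\Big|DV-\frac gN\,\Id\Big| .
\]
By \eqref{e.bessel}, $|V|^2+N^{-1}|DV|^2\leq2$. Since $|DV|^2=g^2/N+q^2$, this implies
\begin{equation}\label{e.point}
Nt+q^2\leq N-\frac{g^2}N\leq2\,(N-|g|),
\end{equation}
as well as $|t|\leq1$, $|g|\leq\sqrt2N$, $q^2\leq2N$ and $\|DV\|\leq\sqrt2+q$.

We first show that
\begin{equation}\label{e.g}
\int(N-g)_+\,\dd\mu\leq CL .
\end{equation}
For a unit vector $e$, we have $\de_eg=\sqrt2N\,\Ex\big[Y(x+s_1Z)\cdot((Z\cdot e)Z-e)\big]$. Hence $|\nabla g|\leq\sqrt2N(\sqrt N+1)$, and
\[
\chi:=\tfrac12\min\{1,(N-g)_+\}
\]
has Lipschitz constant at most $n^3$. As $(N-g)_+\leq1+2\chi\,(N-g)$, it suffices to bound $\int\chi\,(N-g)\,\dd\mu$. If $p:=\int\chi\,\dd\mu<1/n$, this integral is at most $3N/n$. Otherwise $\chi$ is a weight. Integrating \eqref{e.divY} against $(\mu^\chi)_{s_1}$, and using $f\geq p\,(\mu^\chi)_{s_1}$ and \eqref{e.stirling}, we get
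\[
\int(N-g)\,\dd\mu^\chi\leq\cE(\mu^\chi,s_1)+\log\frac1p+CL .
\]
After multiplying by $p$, Lemma~\ref{l.piece} gives \eqref{e.g}.

Next we show that
\begin{equation}\label{e.tq}
\int q^2\,\dd\mu+N\int|t|\,\dd\mu\leq CL .
\end{equation}
By \eqref{e.g}, \eqref{e.weighted} and $|V|\leq1+t/2$,
\[
N-CL\leq\int g\,\dd\mu\leq n+\frac n2\int t\,\dd\mu+2\int q\,\dd\mu+CL,
\]
so that
\begin{equation}\label{e.t}
-N\int t\,\dd\mu\leq CL+8\int q\,\dd\mu .
\end{equation}
Integrating \eqref{e.point} and using \eqref{e.g} and \eqref{e.t}, we find $\int q^2\,\dd\mu\leq CL+8\int q\,\dd\mu$. Hence $\int q^2\,\dd\mu\leq CL$, and the left hand side of \eqref{e.t} is at most $CL$. Since $Nt_+\leq2(N-g)_+$ by \eqref{e.point}, and $|t|=2t_+-t$, estimate \eqref{e.tq} follows.

Finally, we damp $V$ where its length differs from $1$:
\[
X:=\gamma\,V,\qquad\gamma:=1-\sqrt{t^2+N^{-2}} .
\]
We have $|\gamma|\leq\max\{1-|t|,N^{-1}\}$ and $|V|=\sqrt{1+t}$, which gives (i). The rank one matrix $V\otimes\nabla\gamma$ has norm at most $2|V|^2\|DV\|\leq4\|DV\|$. Hence $DX$ is bounded and, if $\pi$ is a hyperplane or the whole space,
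\begin{equation}\label{e.X}
|\dv_\pi X-\gamma\,g|\leq5\|DV\|\leq5\sqrt2+5q .
\end{equation}
By \eqref{e.point}, $|g|\leq N+\frac12N|t|-\frac12q^2$. Recalling that $q^2\leq2N$, we deduce
\[
(1-|t|)\,|g|\leq N-\tfrac12N|t|-\tfrac12(1-|t|)\,q^2\leq N-\tfrac14q^2 .
\]
Thus $|\gamma g|\leq N-\frac14q^2+\sqrt2$, and by \eqref{e.X}
\[
\dv_\pi X\leq N+6\sqrt2+5q-\tfrac14q^2\leq N+34,
\]
which is (ii). On the other hand, $\gamma g\geq g-\sqrt2N(|t|+N^{-1})$. Therefore (iii) follows from \eqref{e.X}, \eqref{e.g} and \eqref{e.tq}.
\end{proof}

\section{Hulls with prescribed mean curvature}\label{s.hull}
In this section $\Omega\subset\R^N$ is a smooth bounded open set with
\begin{equation}\label{e.small}
A:=\cH^n(\de\Omega)\leq\frac{|\Sp^n|}{100}.
\end{equation}
We set $\Omega_\sigma:=\Omega+\sigma B$, and we fix $\sigma_0>0$ so small that the signed distance from $\de\Omega$ is smooth in the $2\sigma_0$-neighborhood of $\de\Omega$ and $\Pe(\Omega_\sigma)\leq2A$ for $\sigma<\sigma_0$. For $0\leq\Lambda\leq n/2$ and $0<\sigma<\sigma_0$, let $\cF_\Lambda(E):=\Pe(E)-\Lambda|E|$ and consider the obstacle problem
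\begin{equation}\label{e.obst}
J_\Lambda(\sigma):=\inf\big\{\cF_\Lambda(E)\,:\,E\supset\Omega_\sigma,\ |E|\leq\omega_N\big\}.
\end{equation}
Inclusions are understood up to null sets. By the isoperimetric inequality, $\Omega_\sigma$ is a competitor and
\begin{equation}\label{e.coerc}
N|E|\leq\Pe(E)\leq2\cF_\Lambda(E)\qquad\text{whenever }|E|\leq\omega_N .
\end{equation}
Clearly, $J_\Lambda$ is nondecreasing in $\sigma$.

\subsection{Minimal solutions}

\begin{lemma}\label{l.exist}
Problem \eqref{e.obst} has minimizers. Each of them is equivalent to a regular set $E\supset\Omega_\sigma$, and
\begin{equation}\label{e.size}
\Pe(E)\leq4A,\qquad|E|\leq\frac{4A}N\leq\frac{\omega_N}{25}.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e.coerc}, a minimizing sequence $E_j$ has bounded perimeters. Up to a subsequence, it converges in $L^1_{\rm loc}$ to a competitor $E$, and $\cH^n(E_j\cap\de B_R)\to\cH^n(E\cap\de B_R)$ for a.e.~$R$. Since $\cF_\Lambda(E_j\setminus B_R)\geq0$, for a.e.~$R$ we have
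\[
\cF_\Lambda(E_j)\geq\cF_\Lambda(E_j\cap B_R)-2\,\cH^n(E_j\cap\de B_R).
\]
We let $j\to\infty$, and then $R\to\infty$ along radii such that $\cH^n(E\cap\de B_R)\to0$. This shows that $E$ is a minimizer. The bounds \eqref{e.size} follow from \eqref{e.coerc}, $J_\Lambda(\sigma)\leq2A$ and \eqref{e.small}. In particular, the volume constraint is not active, and the regularity follows from Lemma~\ref{l.reg}.
\end{proof}

We select extremal minimizers by means of the inequality
\begin{equation}\label{e.submod}
\Pe(E\cup F)+\Pe(E\cap F)\leq\Pe(E)+\Pe(F),
\end{equation}
in the same way as for the monotone flows with obstacle in \cite{Sp}, and we compare them with their translates.

\begin{lemma}\label{l.slide}
There is a minimizer $E_{\Lambda,\sigma}$ of \eqref{e.obst} which is contained in all the others. Moreover, if $\delta>0$ and $\sigma+\delta<\sigma_0$, then
\begin{equation}\label{e.slide}
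E_{\Lambda,\sigma}+\delta B\subset E_{\Lambda,\sigma+\delta}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\delta\geq0$ and $|v|\leq\delta$, and let $E$ and $F$ be minimizers for $\sigma$ and $\sigma+\delta$ respectively. Then $F-v\supset\Omega_\sigma$, so that $E\cap(F-v)$ is a competitor for $\sigma$. By \eqref{e.size}, $(E+v)\cup F$ is a competitor for $\sigma+\delta$. Hence, by \eqref{e.submod},
\[
\cF_\Lambda\big(E\cap(F-v)\big)\leq\cF_\Lambda(E)+\cF_\Lambda(F)-\cF_\Lambda\big((E+v)\cup F\big)\leq\cF_\Lambda(E),
\]
and $E\cap(F-v)$ is a minimizer for $\sigma$.

For $\delta=0$, this shows that minimizers are closed under finite intersections and, by semicontinuity, under countable ones. We obtain $E_{\Lambda,\sigma}$ by intersecting a sequence of minimizers whose volumes tend to the least possible value.

For $\delta>0$, it shows that $E_{\Lambda,\sigma}+v\subset E_{\Lambda,\sigma+\delta}$. Since we take $E_{\Lambda,\sigma}$ open, the left hand side of \eqref{e.slide} is a countable union of such translates.
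\end{proof}

\subsection{Variation of the obstacle}
The derivative $J_\Lambda'(\sigma)$ plays the role of the total force exerted by the obstacle. We need three estimates on it.

\begin{proposition}\label{p.force}
Let $0<\Lambda\leq n/2$, and let $\sigma$ be a point of differentiability of $J_0$ and $J_\Lambda$. Set $K:=E_{0,\sigma}$ and $E:=E_{\Lambda,\sigma}$. Then, for every smooth field $X$ with bounded derivative and $|X|\leq1$,
\begin{gather}
J_0'(\sigma)\leq\int_{\de K}\dv_{\de K}X+\int_{\de\Omega_\sigma}\big(|H|-\dv_{\de\Omega_\sigma}X\big),\label{e.f1}\\
J_\Lambda'(\sigma)\leq J_0'(\sigma)-\Lambda\,\Pe(K),\label{e.f2}\\
\int_{\de E}\dv_{\de E}X-\Lambda\int_E\dv X\leq J_\Lambda'(\sigma).\label{e.f3}
\end{gather}
\end{proposition}

\begin{proof}
For small $|\delta|$, the map $\Phi_\delta(x):=x+\delta X(x)$ is a diffeomorphism of $\R^N$ which moves points by at most $|\delta|$. Below $\delta>0$ is small, and all the competitors satisfy the volume constraint by \eqref{e.size}.

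We start with \eqref{e.f1}. The set $\Phi_\delta(K)\cup\Omega_{\sigma+\delta}$ is a competitor for $\sigma+\delta$. Setting $D:=\Phi_\delta(K)\cap\Omega_{\sigma+\delta}$, we get from \eqref{e.submod}
\begin{equation}\label{e.comp}
J_0(\sigma+\delta)\leq\Pe(\Phi_\delta(K))+\Pe(\Omega_{\sigma+\delta})-\Pe(D).
\end{equation}
Let $\zeta$ be a smooth compactly supported field, with $|\zeta|\leq1$, equal to $\nabla\dist(\cdot,\Omega)$ near $\de\Omega_\sigma$. Then $\Pe(\Omega_{\sigma+\delta})=\int_{\Omega_{\sigma+\delta}}\dv\zeta$ and $\Pe(D)\geq\int_D\dv\zeta$. Since $\Phi_\delta(\Omega_\sigma)\subset D\subset\Omega_{\sigma+\delta}$,
\begin{align*}
\Pe(\Omega_{\sigma+\delta})-\Pe(D)&\leq\int_{\Omega_{\sigma+\delta}\setminus\Phi_\delta(\Omega_\sigma)}(\dv\zeta)_+\\
&=\delta\int_{\de\Omega_\sigma}H_+\,(1-X\cdot\nu)+o(\delta).
\end{align*}
Now $H_+(1-X\cdot\nu)\leq|H|-H\,X\cdot\nu$, and
\[
\Pe(\Phi_\delta(K))=J_0(\sigma)+\delta\int_{\de K}\dv_{\de K}X+o(\delta).
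\]
Inserting these in \eqref{e.comp} and using \eqref{e.fv}, we obtain \eqref{e.f1}.

For \eqref{e.f2}, note that $\lambda\mapsto J_\lambda(\sigma)$ is an infimum of affine functions with bounded slopes. It is therefore concave and Lipschitz, with derivative $-|E_{\lambda,\sigma}|$ wherever it is differentiable. Thus, for every $\sigma$,
\begin{equation}\label{e.env}
J_0(\sigma)-J_\Lambda(\sigma)=\int_0^\Lambda|E_{\lambda,\sigma}|\,\dd\lambda .
\end{equation}
By \eqref{e.slide}, the sets $E_{\lambda,\sigma}+rB$ with $0<r<\delta$ are competitors for $J_0(\sigma)=\Pe(K)$. Hence \eqref{e.slide} and the coarea formula give
\[
|E_{\lambda,\sigma+\delta}|-|E_{\lambda,\sigma}|\geq\int_0^\delta\Pe(E_{\lambda,\sigma}+rB)\,\dd r\geq\delta\,\Pe(K).
\]
Taking difference quotients in \eqref{e.env}, we get \eqref{e.f2}.

Finally, $\Phi_{-\delta}(E)\supset\Omega_{\sigma-\delta}$. Therefore
\[
J_\Lambda(\sigma-\delta)\leq\cF_\Lambda(\Phi_{-\delta}(E))=J_\Lambda(\sigma)-\delta\Big(\int_{\de E}\dv_{\de E}X-\Lambda\int_E\dv X\Big)+o(\delta),
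\]
which gives \eqref{e.f3}.
\end{proof}

\section{The Minkowski inequality}\label{s.proof}
We can now prove Theorem~\ref{t.main}. Proposition~\ref{p.dil} is applied twice: first to bound the total mean curvature of a hull of $\Omega$, and then to compare its perimeter with its volume. In this section all constants are universal.

\subsubsection*{Step 1}
Let $\Sigma:=\de\Omega$ and $A:=\cH^n(\Sigma)$. Since $\Sigma$ is closed, $H$ does not vanish identically, and after a dilation we may assume that
\begin{equation}\label{e.norm}
\int_\Sigma|H|=nA .
\end{equation}
The quotient in \eqref{e.theta} is then $|\Sp^n|/A$, and we have to show that $|\Sp^n|\leq CLA$. In particular, we may assume \eqref{e.small}.

Proposition~\ref{p.dil} applies to $\Gamma=\Sigma$ with $k=2$. Let $X$ be the field it provides. By (iii) and \eqref{e.norm}, $\int_\Sigma(|H|-\dv_\Sigma X)\leq CLA$. Since $\de\Omega_\sigma$ converges smoothly to $\Sigma$, we can choose $\sigma_0$ in \S~\ref{s.hull} so small that, with a larger $C$,
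\begin{equation}\label{e.loss}
\int_{\de\Omega_\sigma}\big(|H|-\dv_{\de\Omega_\sigma}X\big)\leq CLA\qquad\forall\;\sigma\in(0,\sigma_0).
\end{equation}

\subsubsection*{Step 2}
Take $\Lambda=n/2$. The functions $J_0$ and $J_\Lambda$ are monotone, so we can fix $\sigma\in(0,\sigma_0)$ where both are differentiable. Let $K$ and $E$ be as in Proposition~\ref{p.force}, and set $P:=\Pe(E)$. By the minimality of $K$ and \eqref{e.size}, we have $\Pe(K)\leq P\leq4A$.

From \eqref{e.f1}, \eqref{e.loss} and Proposition~\ref{p.dil}~(ii),
\[
J_0'(\sigma)\leq(n+35)\,\Pe(K)+CLA\leq n\,\Pe(K)+CLA .
\]
Hence \eqref{e.f2} gives $J'_\Lambda(\sigma)\leq\frac n2P+CLA$. By \eqref{e.f3}, every smooth field $Y$ with bounded derivative and $|Y|\leq1$ then satisfies
\begin{equation}\label{e.key}
\int_{\de E}\dv_{\de E}Y\leq\frac n2\int_E\dv Y+\frac n2\,P+CLA .
\end{equation}
Note that $\int_E\dv Y\leq P$. Taking the supremum over $Y$ and using \eqref{e.fv}, we find a universal constant $C_1>0$ such that
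\begin{equation}\label{e.HE}
\int_{\de E}|H|\leq nP+C_1LA .
\end{equation}

\subsubsection*{Step 3}
Let $\Gamma$ be the sum of $\Sigma$ and $\de E$, and set $\kappa:=1+C_1L/n$. By \eqref{e.norm} and \eqref{e.HE},
\[
\int_\Gamma|H|\leq\kappa\,n\,(A+P).
\]
Thus the average of $|H|$ on the dilated hypersurface $\kappa\Gamma$ is at most $n$, and its area is
\[
\kappa^n(A+P)\leq5\,n^{C_1}A\leq n^{C_1+2}\omega_n .
\]
Proposition~\ref{p.dil} applies to $\kappa\Gamma$ with $k=C_1+2$ and provides a field $\tilde X$. The field $Y(x):=\tilde X(\kappa x)$ satisfies $|Y|\leq1$ and
\[
\dv Y\leq n+CL,\qquad\dv_\Sigma Y\leq n+CL,\qquad\int_\Gamma\dv_\Gamma Y\geq(n-CL)(A+P).
\]
Subtracting the contribution of $\Sigma$ from the last inequality and recalling \eqref{e.size}, we get
\[
\int_{\de E}\dv_{\de E}Y\geq nP-CLA,\qquad\int_E\dv Y\leq N|E|+\frac{CLA}n .
\]
With this choice of $Y$, \eqref{e.key} becomes
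\begin{equation}\label{e.upper}
\frac n2\,\big(P-N|E|\big)\leq CLA .
\end{equation}

\subsubsection*{Step 4}
The set $E$ is bounded and open, it contains $\Omega_\sigma\supset\Sigma$, and $|E|\leq\omega_N/25$. By \eqref{e.norm} and Proposition~\ref{p.lower}, $P-N|E|\geq\omega_N/2$. Together with \eqref{e.upper}, this gives
\[
|\Sp^n|=N\omega_N\leq4n\,\big(P-N|E|\big)\leq CLA,
\]
and Theorem~\ref{t.main} is proved.\qed

\appendix

\section{Regularity of the hulls}\label{a.reg}
The following lemma is standard. The same argument is given for a general Lipschitz forcing term in \cite[Appendix~B]{Sp}.

\begin{lemma}\label{l.reg}
Every minimizer $E$ of \eqref{e.obst} with $|E|<\omega_N$ is equivalent to a regular set containing $\Omega_\sigma$.
\end{lemma}

\begin{proof}
Let $F$ differ from $E$ only in a small ball, so that $F\cup\Omega_\sigma$ is a competitor. With $\zeta$ as in the proof of Proposition~\ref{p.force},
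\[
\Pe(\Omega_\sigma)-\Pe(F\cap\Omega_\sigma)\leq\int_{\Omega_\sigma\setminus F}\dv\zeta .
\]
The minimality of $E$ and \eqref{e.submod} then give
\[
\Pe(E)\leq\Pe(F)+\big(\Lambda+\sup|\dv\zeta|\big)\,|E\mathbin{\triangle}F| .
\]
Thus $E$ is an almost minimizer of the perimeter, and its mean curvature is bounded. By \cite[Chapters~21, 26 and~28]{Ma}, it has an open representative, containing $\Omega_\sigma$, which satisfies uniform density estimates for volume and perimeter. Its boundary is of class $C^{1,\alpha}$ outside a closed set of Hausdorff dimension at most $N-8$. The density estimates and the finiteness of $|E|$ imply that $E$ is bounded.

Near a point where it is $C^{1,\alpha}$, the boundary is a graph. This graph either has constant mean curvature or solves the corresponding nonparametric problem with a smooth obstacle. In both cases it is of class $C^{1,1}$ (see \cite[Chapter~IV]{KS}).
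\end{proof}

We finally justify \eqref{e.fv} and \eqref{e.brendle} for a regular set $E$. Suppose first that $X$ and $\ph$ vanish near the singular set $S$. Near their supports, $\de E$ is a $C^{1,1}$ normal graph over a smooth hypersurface. We approximate the graph function by smooth ones in $C^1$ and in $W^{2,1}$, and both formulas pass to the limit from the smooth case.

In general, $\cH^{n-1}(S)=0$ and the upper density bound provide Lipschitz functions $0\leq\vartheta_j\leq1$, vanishing near $S$, such that
\[
\int_{\de E}\big(1-\vartheta_j+|\nabla^{\de E}\vartheta_j|\big)\to0 .
\]
It suffices to apply the previous case to $\vartheta_jX$ and $\vartheta_j\ph$, and to let $j\to\infty$.

\end{document}
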